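\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Elementary Approximation Schemes for Scheduling\\ with Class Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Class Constrained Scheduling (CCS), jobs are partitioned into classes and have to be placed on identical machines with minimum makespan, while no machine may serve more than $c$ classes. Jansen, Lassota and Maack showed that the splittable, the preemptive and the non-preemptive case each admit a PTAS when both $c$ and the number of classes are part of the input. Their proof sets up one $N$-fold integer program per case. We give a short, self-contained proof that uses neither linear nor integer programming. A single algorithm serves all three cases: a dynamic program places the large jobs and a greedy rule places the small ones. For $n$ jobs and accuracy $\epsilon$, the running times improve to $(n/\epsilon)^{\cO(1/\epsilon^3)}$ in the splittable case, $n^{\cO(1/\epsilon^3)}$ in the preemptive case and $n^{\cO(1/\epsilon^6)}$ in the non-preemptive case. These bounds hold for any number of machines.
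\end{abstract}

\section{Introduction}

Load balancing on identical machines often comes with a storage restriction. A job can run only where its data is kept, and each machine has room for only a few data sets. Class Constrained Scheduling models this by letting the jobs that need the same data form a class.

An instance consists of $n\ge 2$ jobs, $m$ identical machines and a number $c$ of \emph{class slots} per machine. Job $j$ has a rational size (processing time) $p_j>0$ and belongs to one of $C$ non-empty classes. We write $P_u$ for the total size of class $u$, $P$ for the total size of all jobs and $p_{\max}$ for the largest size. There are three notions of a schedule.
\begin{itemize}
\item \emph{Splittable case:} A schedule is a matrix $x\geq 0$ with $\sum_i x_{ij}=p_j$ for every job $j$, such that for every machine $i$ the jobs with $x_{ij}>0$ come from at most $c$ classes. The load of machine $i$ is $\sum_j x_{ij}$, and the makespan is the largest load. A job is \emph{split} if it has more than one positive entry.
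\item \emph{Preemptive case:} In addition, machine $i$ has to process job $j$ during specified time intervals of total length $x_{ij}$. Intervals of the same machine must be disjoint, and so must intervals of the same job. The makespan is the time at which the last interval ends.
\item \emph{Non-preemptive case:} A schedule is a splittable schedule in which no job is split.
\end{itemize}
We may assume $c\le C\le n$. We also assume $C\le cm$, as otherwise there is no schedule. Putting up to $c$ whole classes on each machine then shows that in all three cases the optimal makespan $\OPT$ satisfies $P/m\le \OPT\le P$.

A polynomial time approximation scheme (PTAS) computes, for each fixed $\epsilon\in(0,1]$, a schedule with makespan at most $(1+\epsilon)\OPT$ in polynomial time. It is efficient (an EPTAS) if the degree of the polynomial does not depend on $\epsilon$. Since $m$ is encoded in binary, a schedule on very many machines has to be output in compact form, as in~\cite{JLM}. Running times count arithmetic operations, rounding included. All numbers that occur have polynomial encoding length.

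\subsection*{Related Work and Our Results}

Without class constraints, the non-preemptive problem has a PTAS by Hochbaum and Shmoys~\cite{HS}. Shachnai and Tamir~\cite{STptas} gave a PTAS for a constant number of classes. Chen et al.~\cite{CJLZ} gave an EPTAS for instances with one job per class.

The general problem was settled by Jansen, Lassota and Maack~\cite{JLM}, whose main result is a PTAS for each of the three cases. For each case they formulate a configuration program with $N$-fold structure and solve it by the algorithm of~\cite{JLR}. The preemptive case also needs a discretization of time, justified by a flow network, and a large number of machines needs a further exchange argument. Later, Jaykrishnan and Levin~\cite{JL} used mixed integer programming to obtain an EPTAS for packing splittable items into a given set of bins, where the number of parts per bin is bounded and the largest bin load is minimized. With classes as items, this is the splittable case of CCS. A scheme for constant $c$ was known before~\cite{ELS}. We know of no other proof for the remaining two cases.

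We prove the main result of~\cite{JLM} from first principles, with better running times.
\begin{itemize}
\item In the splittable case we need time $(n/\epsilon)^{\cO(1/\epsilon^3)}$ for arbitrary $m$ (Theorem~\ref{thm:split}). This is at most $n^{\cO(1/\epsilon^4)}$. The bound in~\cite{JLM} is $n^{\cO(1/\epsilon^4\log(1/\epsilon))}\log m\log p_{\max}$.
\item In the non-preemptive case we need time $n^{\cO(1/\epsilon^6)}$ (Theorem~\ref{thm:np}). The bound in~\cite{JLM} is $n^{\cO(1/\epsilon^8\log(1/\epsilon))}\log m\log p_{\max}$.
\item The preemptive case reduces to the splittable case without any loss. This gives time $n^{\cO(1/\epsilon^3)}$ (Theorem~\ref{thm:pre}). The bound in~\cite{JLM} is $n^{2^{\cO(1/\epsilon^2)}}\log m\log p_{\max}$.
\end{itemize}
Two observations remove the integer programs. First, if the large jobs are placed class by class, a machine need not remember which classes it holds. It suffices to know how many there are and whether the current class is among them. Second, the small jobs need no planning, because a greedy rule inserts them almost optimally into any given placement of the large jobs.

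The ingredients have a history, and our contribution is to combine them so that nothing else is needed. Guessing the makespan and treating rounded large jobs by dynamic programming goes back to~\cite{HS}. From~\cite{JLM} we take the description of a machine by its load and its used slots, and the plan of regrouping jobs until each small job is alone in its class (see also~\cite{STptas}). As there, the regrouping rests on the forest rounding of Lenstra, Shmoys and Tardos~\cite{LST}. The greedy rule is a variant without splitting of the moving window algorithm of Shachnai and Tamir~\cite{STknap}, which was analyzed further by Golubchik et al.~\cite{GKKTZ}. Additive guarantees like the one we prove for it are known from rounding fractional assignments~\cite{CJLZ,SS}. Lemma~\ref{lem:circle} also follows from the open shop theorem of Gonzalez and Sahni~\cite{GS}, applied as by Lawler and Labetoulle~\cite{LL}. Our proof of it uses the wrap-around idea of McNaughton~\cite{McN}. None of these results is assumed in the proofs.

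\subsection*{Structure of the Document}

Section~\ref{sec:forest} shows that jobs can be regrouped within their classes at little cost. Section~\ref{sec:core} contains the algorithm, which works on instances whose small jobs are alone in their classes. Section~\ref{sec:ptas} derives the three schemes from it, and Section~\ref{sec:open} closes with open questions.

\section{Schedules and Forests}\label{sec:forest}

The \emph{graph} of a splittable schedule $x$ is the bipartite graph on machines and jobs that has an edge $ij$ of weight $x_{ij}$ whenever $x_{ij}>0$.

\begin{lemma}\label{lem:forest}
A splittable schedule can be transformed in polynomial time into one whose graph is a forest, without changing any load and without creating any edge.
\end{lemma}
\begin{proof}
Take a cycle, which has even length, and let $\eta$ be its smallest weight. Starting at an edge of weight $\eta$, alternately subtract and add $\eta$ around the cycle. The total weight at every vertex is preserved, and at least one edge disappears. No edge is created, so the class constraints still hold. Repeat until no cycle is left.
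\end{proof}

\begin{lemma}\label{lem:regroup}
Let $I'$ arise from an instance $I$ by replacing a set $R$ of jobs with a set $R'$ of jobs of size at most $q$, where every class has the same total size in $R'$ as in $R$. Suppose that $I$ has a splittable schedule with makespan at most $T$ that splits no job outside $R$. Then $I'$ has a non-preemptive schedule with makespan at most $T+q$.
\end{lemma}
\begin{proof}
If a machine processes a fraction $\alpha$ of the total size that class $u$ has in $R$, give it instead the fraction $\alpha$ of every job of class $u$ in $R'$. This yields a splittable schedule for $I'$ in which every machine keeps its load and its classes. Apply Lemma~\ref{lem:forest} and root every tree. All split jobs still belong to $R'$.

A split job has at least two neighbors, and hence a child. Move each split job entirely to one of its children. That machine already held a part of the job, so it gains no class. Every machine has at most one parent, so its load grows by at most $q$.
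\end{proof}

\section{An Algorithm for Separated Instances}\label{sec:core}

Given a threshold $s>0$, we call a job \emph{small} if its size is at most $s$, and \emph{large} otherwise. An instance is \emph{$s$-separated} if every small job is the only job of its class. In such an instance, each small job uses exactly one class slot of its own, wherever it is placed. All schedules in this section are non-preemptive.

\subsection*{Small Jobs}

Suppose that machine $i$ has $d_i$ free slots and free space $r_i\ge 0$, and that there are at most $\sum_i d_i$ small jobs. Machines with $d_i=0$ are ignored. The \emph{window rule} proceeds as follows.
\begin{enumerate}
\item Add dummy jobs of size $0$ until there are exactly $\sum_i d_i$ jobs. List the jobs from left to right by non-decreasing size.
\item Serve the machines in any order. A \emph{window} for machine $i$ consists of $d_i$ consecutive jobs of the current list. Machine $i$ takes the leftmost window of total size at least $r_i$, or the rightmost window if there is no such window. These jobs are deleted from the list.
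\end{enumerate}
The length of the list always equals the number of free slots on the unserved machines. Hence the rule places all jobs and respects the slots.

\begin{lemma}\label{lem:window}
Suppose that the small jobs can be assigned so that each machine $i$ receives at most $d_i$ jobs of total size at most $r_i$. Then the window rule gives each machine $i$ jobs of total size at most $r_i+s$.
\end{lemma}
\begin{proof}
Let $F(\ell)$ be the total size of the first $\ell$ jobs of the current list. For a set $S$ of machines, write $d(S)=\sum_{i\in S}d_i$ and $r(S)=\sum_{i\in S}r_i$. We maintain the invariant
\begin{equation}\label{eq:inv}
F(d(S))\le r(S)\qquad\text{for every set $S$ of unserved machines.}
\end{equation}
To see that it holds at the start, fill the unused slots of the assumed assignment with the dummy jobs. Then $S$ holds exactly $d(S)$ jobs of total size at most $r(S)$, and the $d(S)$ smallest jobs are no larger in total.

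Now let machine $i$ take a window of total size $w$ that has $a$ jobs to its left. If $a=0$, then $w=F(d_i)\le r_i$ by~\eqref{eq:inv}. If $a>0$, the window one position further left has total size less than $r_i$. A shift by one position adds at most $s$, so $w\le r_i+s$.

It remains to restore the invariant. Let $F'$ describe the list after the deletion, and let $S$ be a set of machines that are still unserved. If $d(S)\le a$, then $F'(d(S))=F(d(S))\le r(S)$. Otherwise the new list has at least $d(S)>a$ jobs. Hence the window was not the rightmost one, which implies $w\ge r_i$. The first $d(S)$ jobs of the new list together with the window are the first $d(S)+d_i$ jobs of the old list. Applying~\eqref{eq:inv} to $S\cup\{i\}$ gives
\[
F'(d(S))=F(d(S)+d_i)-w\le r(S)+r_i-w\le r(S).\qedhere
\]
\end{proof}

\subsection*{Large Jobs}

The hypothesis of Lemma~\ref{lem:window} depends only on the multiset of the pairs $(r_i,d_i)$. Once the large jobs are rounded, a dynamic program can list all multisets that occur.

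\begin{theorem}\label{thm:core}
There is an algorithm that, given an $s$-separated instance and an integer $k\geq 1$, runs in time $n^{\cO(1)}(m+1)^{\cO(k^3)}$ and either returns a non-preemptive schedule or fails. If the instance has a non-preemptive schedule with makespan at most $ks$, it returns one with makespan at most $(k+2)s$.
\end{theorem}
\begin{proof}
Scale the sizes so that $s=k$. The \emph{rounded size} of a large job $j$ is $\lfloor p_j\rfloor\ge k$. Number the large jobs $1,\dots,N$ so that the jobs of each class are consecutive. A \emph{$t$-packing} is an assignment of the jobs $1,\dots,t$ in which every machine has rounded load at most $k^2$ and holds at most $c$ classes. In a packing, every machine holds at most $k$ jobs.

The \emph{type} of a machine in a $t$-packing is a triple $(h,b,f)$. Here $h\in\{0,\dots,k^2\}$ is its rounded load and $b\in\{0,\dots,k\}$ is its number of classes. The flag $f$ is $1$ if $t<N$ and the machine already holds the class of job $t+1$, and $0$ otherwise. The \emph{profile} of a packing records how many machines there are of each type. There are $\cO(k^3)$ types and thus $(m+1)^{\cO(k^3)}$ profiles.

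Putting job $t+1$ on a machine of type $(h,b,f)$ changes this type to
\[
(h+\lfloor p_{t+1}\rfloor,\; b+1-f,\; 1).
\]
The step is allowed exactly if the first entry is at most $k^2$ and the second is at most $c$. The other machines keep their types, except that all flags, including the new one, are reset to $0$ if job $t+1$ is the last of its class. So the old profile and the chosen type determine both whether the step is allowed and the new profile.

Start with the empty packing. For $t=0,\dots,N-1$, extend each stored $t$-packing by job $t+1$ in every allowed way, and store one result per profile. By the previous paragraph and induction on $t$, every $t$-packing has the same profile as a stored one. Finally, complete each stored $N$-packing by the window rule, with $r_i=k^2-h$ and $d_i=c-b$ for a machine $i$ of type $(h,b,0)$. Packings with fewer free slots than small jobs are skipped. Return the best schedule found, or fail if there is none. The work per stored packing is polynomial in $n$, $m$ and the number of profiles, which gives the running time.

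Suppose now that there is a schedule with makespan at most $ks=k^2$. Its large jobs form an $N$-packing. Its small jobs show that this packing satisfies the hypothesis of Lemma~\ref{lem:window}, because we rounded down and the instance is separated. After renumbering the machines, the same holds for the stored packing with that profile. For this packing, the window rule brings each machine to a load of at most $k^2+k$, with large jobs counted at their rounded sizes. Undoing the rounding adds less than $1$ for each of at most $k$ large jobs. The makespan is therefore at most $k^2+2k=(k+2)s$.
\end{proof}

\section{PTAS for CCS}\label{sec:ptas}

Let $\delta=1/\lceil 6/\epsilon\rceil\le 1/6$. In the first two cases we try as a guess $T$ every multiple of $\delta P/m$ in $[P/m,P]$, and we keep the best schedule found. There are at most $m/\delta$ guesses, and both endpoints are among them. Since $P/m\le\OPT\le P$, one guess satisfies $\OPT\le T\le(1+\delta)\OPT$. Moreover,
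\[
(1+4\delta)(1+\delta)\le 1+6\delta\le 1+\epsilon .
\]
It therefore suffices to find a schedule with makespan at most $(1+4\delta)T$ whenever $T\ge\OPT$. We do so by making the instance separated and applying Theorem~\ref{thm:core}. The preemptive case comes last and is reduced to the splittable one.

\subsection{Splittable Case}\label{sec:split}

\paragraph{Preprocessing.}
Replace the jobs of each class $u$ by $n_u=\lceil P_u/(2\delta T)\rceil$ jobs of equal size $P_u/n_u$. The resulting instance $I'$ has at most $n+m/\delta$ jobs, because $T\ge P/m$.

\begin{lemma}\label{lem:split}
The instance $I'$ is $\delta T$-separated. If $T\ge\OPT$, it has a non-preemptive schedule with makespan at most $(1+2\delta)T$.
\end{lemma}
\begin{proof}
If $n_u\ge2$, then $P_u>2(n_u-1)\delta T\ge n_u\delta T$, so the jobs of class $u$ are larger than $\delta T$. All jobs of $I'$ have size at most $2\delta T$. The second claim is thus Lemma~\ref{lem:regroup}, with $R$ the set of all original jobs.
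\end{proof}

\paragraph{Constructing the Schedule.}
Apply Theorem~\ref{thm:core} to $I'$ with $s=\delta T$ and $k=1/\delta+2$. A machine that receives $a$ of the $n_u$ jobs of class $u$ processes the fraction $a/n_u$ of every original job of that class. This changes neither its load nor its classes.

\paragraph{Total running time and error.}
For $T\ge\OPT$, Lemma~\ref{lem:split} provides a schedule with makespan at most $ks$. Hence we obtain makespan at most $(k+2)s=(1+4\delta)T$. All guesses together take time
\begin{equation}\label{eq:time}
(m/\delta)\cdot(n+m/\delta)^{\cO(1)}(m+1)^{\cO(1/\delta^3)}=n^{\cO(1)}(m+1)^{\cO(1/\epsilon^3)}.
\end{equation}
We use this algorithm if $m<2n/\epsilon$.

\paragraph{Handling an Exponential Number of Machines.}
If $m\ge 2n/\epsilon$, no two classes need to share a machine. Let $T=(1+\epsilon)P/m\le(1+\epsilon)\OPT$. Reserve $m_u=\lceil P_u/T\rceil$ machines for class $u$, and split each of its jobs evenly among them. All loads are at most $T$. There are enough machines, since
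\[
\sum_u m_u\le \frac{m}{1+\epsilon}+n\le\frac{m}{1+\epsilon}+\frac{\epsilon m}{2}\le m .
\]
The numbers $m_1,\dots,m_C$ describe this schedule completely and are computed in time $\cO(n)$. Together with~\eqref{eq:time}, this proves the first result.

\begin{theorem}\label{thm:split}
For the splittable case of CCS with any number of machines, a schedule with makespan at most $(1+\epsilon)\OPT$ can be computed in time $(n/\epsilon)^{\cO(1/\epsilon^3)}$.
\end{theorem}

\subsection{Non-Preemptive Case}

If $m\ge n$, it is optimal to give every job its own machine. So let $m<n$.

\paragraph{Preprocessing.}
To \emph{merge} two jobs of a class means to replace them by one job of that class with their total size. We build an instance $I'$ in two steps.
\begin{enumerate}
\item While some class has two jobs of size at most $\delta T$ each, merge them. Afterwards every class has at most one job of size at most $\delta T$.
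\item In every class that has a job of size at most $\delta^2T$ and at least one other job, merge the former with one of the others.
\end{enumerate}

\begin{lemma}\label{lem:np}
The instance $I'$ is $\delta^2T$-separated. If $T\ge\OPT$, it has a non-preemptive schedule with makespan at most $(1+\delta)(1+2\delta)T$.
\end{lemma}
\begin{proof}
After the first step, a class has at most one job of size at most $\delta^2T$. The second step removes this job unless it is alone in its class. This proves the first claim.

The first step creates only jobs of size at most $2\delta T$. By Lemma~\ref{lem:regroup}, with $R$ the set of original jobs involved in this step, its result has a non-preemptive schedule with makespan at most $(1+2\delta)T$. In the second step, a job of size at most $\delta^2T$ joins a partner of size more than $\delta T$, and each partner is used once. Put the merged job on the machine of the partner. No machine gains a class, and every load grows by a factor of at most $1+\delta$.
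\end{proof}

\begin{remark}
The smaller threshold in the second step matters. The preprocessing in~\cite[Section~4.2]{JLM} uses $\delta T$ in both steps and states a loss of $3\delta T$, which does not always hold. Take $m=5$, $c=16$ and sixteen classes, each with one job of size $4$ and one of size $1$. The optimum is $T=16$. For $\delta=1/15$, that preprocessing produces sixteen jobs of size $5$, which force makespan $20>(1+3\delta)T$.
\end{remark}

\paragraph{Constructing the Schedule.}
Apply Theorem~\ref{thm:core} to $I'$ with $s=\delta^2T$ and $k=(1/\delta+1)(1/\delta+2)$. Then replace every merged job by the original jobs it consists of.

\paragraph{Total running time and error.}
For $T\ge\OPT$, Lemma~\ref{lem:np} provides a schedule with makespan at most $ks$. Hence we obtain makespan at most
\[
(k+2)s=(1+3\delta+4\delta^2)T\le(1+4\delta)T.
\]
There are at most $n/\delta$ guesses, $I'$ has at most $n$ jobs, $m+1\le n$, and $k^3=\cO(1/\epsilon^6)$. This proves the second result.

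\begin{theorem}\label{thm:np}
For the non-preemptive case of CCS with any number of machines, a schedule with makespan at most $(1+\epsilon)\OPT$ can be computed in time $n^{\cO(1/\epsilon^6)}$.
\end{theorem}

\subsection{Preemptive Case}

A preemptive schedule cannot end before $p_{\max}$, so we may again assume $m<n$. This lower bound turns out to be the only difference from the splittable case.

\paragraph{Constructing the Schedule.}
We compute a splittable schedule as in Section~\ref{sec:split} and then choose the time intervals by the following lemma.

\begin{lemma}\label{lem:circle}
A splittable schedule with makespan $\mu$ can be turned in polynomial time into a preemptive schedule with makespan at most $T=\max\{\mu,p_{\max}\}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:forest} and root every tree. At each vertex, whether it is a machine or a job, the weights of the incident edges sum to at most $T$. Regard $[0,T)$ as a circle. We give each edge $ij$ a half-open arc of length $x_{ij}$, visiting the vertices from the roots downwards. At a vertex, lay out the arcs of the edges to its children one after another. Begin where the arc of the edge to its parent ends, or at $0$ if the vertex is a root.

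The arcs at any vertex are then consecutive and have total length at most $T$, so they are pairwise disjoint. Let machine $i$ process job $j$ during the arc of $ij$, which consists of at most two intervals of $[0,T)$. This is a preemptive schedule.
\end{proof}

\paragraph{Total running time and error.}
The preemptive optimum $\OPT$ is at least $p_{\max}$ and at least the splittable optimum. Hence $\max\{\mu,p_{\max}\}\le(1+\epsilon)\OPT$ for the splittable schedule we computed. The running time is given by~\eqref{eq:time} with $m+1\le n$. This proves the last result.

\begin{theorem}\label{thm:pre}
For the preemptive case of CCS with any number of machines, a schedule with makespan at most $(1+\epsilon)\OPT$ can be computed in time $n^{\cO(1/\epsilon^3)}$.
\end{theorem}

\section{Open Questions}\label{sec:open}

Jansen, Lassota and Maack asked whether the three cases admit an EPTAS. Lemma~\ref{lem:circle} carries any approximation ratio from the splittable to the preemptive case, so the EPTAS of~\cite{JL} extends to the preemptive case. We do not know the answer for the non-preemptive case. By Section~\ref{sec:ptas}, it would be enough to prove Theorem~\ref{thm:core} with a running time of the form $g(k)\cdot(nm)^{\cO(1)}$.

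They also proposed the variant in which each machine has its own number of class slots. Section~\ref{sec:forest}, the window rule and Lemma~\ref{lem:circle} apply to it unchanged. The dynamic program does not, because it treats machines of the same type as interchangeable. Is there an equally simple replacement?

\begin{thebibliography}{99}

\bibitem{CJLZ}
L.~Chen, K.~Jansen, W.~Luo, and G.~Zhang.
An efficient PTAS for parallel machine scheduling with capacity constraints.
In \emph{Combinatorial Optimization and Applications (COCOA)}, 2016.

\bibitem{ELS}
L.~Epstein, A.~Levin, and R.~van Stee.
Approximation schemes for packing splittable items with cardinality constraints.
\emph{Algorithmica}, 62:102--129, 2012.

\bibitem{GKKTZ}
L.~Golubchik, S.~Khanna, S.~Khuller, R.~Thurimella, and A.~Zhu.
Approximation algorithms for data placement on parallel disks.
\emph{ACM Transactions on Algorithms}, 5(4), 2009.

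\bibitem{GS}
T.~Gonzalez and S.~Sahni.
Open shop scheduling to minimize finish time.
\emph{Journal of the ACM}, 23(4):665--679, 1976.

\bibitem{HS}
D.~S. Hochbaum and D.~B. Shmoys.
Using dual approximation algorithms for scheduling problems: theoretical and practical results.
\emph{Journal of the ACM}, 34(1):144--162, 1987.

\bibitem{JLM}
K.~Jansen, A.~Lassota, and M.~Maack.
Approximation algorithms for scheduling with class constraints.
arXiv:1909.11970, 2019. Conference version in \emph{SPAA}, 2020. We refer to the arXiv version.

\bibitem{JLR}
K.~Jansen, A.~Lassota, and L.~Rohwedder.
Near-linear time algorithm for $n$-fold ILPs via color coding.
In \emph{ICALP}, 2019.

\bibitem{JL}
G.~Jaykrishnan and A.~Levin.
EPTAS for the dual of splittable bin packing with cardinality constraint.
arXiv:2204.04685, 2022.

\bibitem{LL}
E.~L. Lawler and J.~Labetoulle.
On preemptive scheduling of unrelated parallel processors by linear programming.
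\emph{Journal of the ACM}, 25(4):612--619, 1978.

\bibitem{LST}
J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Mathematical Programming}, 46:259--271, 1990.

\bibitem{McN}
R.~McNaughton.
Scheduling with deadlines and loss functions.
\emph{Management Science}, 6(1):1--12, 1959.

\bibitem{SS}
B.~Saha and A.~Srinivasan.
A new approximation technique for resource-allocation problems.
arXiv:1001.1470, 2010.

\bibitem{STknap}
H.~Shachnai and T.~Tamir.
On two class-constrained versions of the multiple knapsack problem.
\emph{Algorithmica}, 29(3):442--467, 2001.

\bibitem{STptas}
H.~Shachnai and T.~Tamir.
Polynomial time approximation schemes for class-constrained packing problems.
\emph{Journal of Scheduling}, 4(6):313--338, 2001.

\end{thebibliography}

\end{document}
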